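\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\Ku}{\mathcal{K}u}
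\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\tD}{\widetilde{D}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Quadrics, Veronese surfaces and Bridgeland moduli spaces]{Quadrics, Veronese surfaces and Bridgeland moduli spaces of Gushel--Mukai fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two double EPW sextics and the double EPW cube of a general Gushel--Mukai fourfold are Bridgeland moduli spaces of dimensions four and six. They are built from three of Morin's six families of pairwise incident planes in $\PP^5$. We show that the other three families give the next moduli spaces, of dimensions ten and twelve. These contain, as dense open subsets, double covers of Lagrangian degeneracy loci in the spaces of quadrics and of Veronese surfaces. The result holds for every Lagrangian without decomposable vectors. For a very general fourfold we determine the two tenfolds up to isomorphism.
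\end{abstract}

\maketitle

\section{Introduction}

\subsection{EPW varieties as Bridgeland moduli spaces}
An ordinary Gushel--Mukai (GM) fourfold is a smooth intersection $X=\Gr(2,V_5)\cap\PP^8\cap Q$, with $Q$ a quadric. It gives rise to hyperk\"ahler varieties in two ways.

The first uses the Lagrangian subspace $A\subset\bw3V_6$ associated with $X$ \cite{DK18}. Intersecting $A$ with homogeneous families of Lagrangians, one obtains the double EPW sextics $\widetilde Y_A$ and $\widetilde Y_{A^\perp}$ \cite{OG06} and the double EPW cube \cite{IKKR}.

The second uses the Kuznetsov component
\[\Ku(X)=\langle\oh_X,\cU^\vee,\oh_X(1),\cU^\vee(1)\rangle^\perp\subset \mathrm D^b(X).\]
Its numerical Grothendieck group contains two canonical orthogonal classes $\Lambda_1,\Lambda_2$ of Mukai square $2$. Perry--Pertusi--Zhao \cite{PPZ22} construct stability conditions on $\Ku(X)$, and hence symplectic moduli spaces of dimension $2(a^2+b^2)+2$ for the classes $a\Lambda_1+b\Lambda_2$.

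Guo--Liu--Zhang \cite[Theorem 1.1]{GLZ} prove that the two constructions agree in dimension four. For very general $X$, the moduli spaces of $\Lambda_1$ and $\Lambda_2$ are $\widetilde Y_{A^\perp}$ and $\widetilde Y_A$, and the covering involution of $\widetilde Y_{A^\perp}$ comes from $\Ku(X)$. The class $\Lambda_1+\Lambda_2$ gives the double EPW cube \cite{KKM,FGLZ25}. As far as we know, no construction of EPW type was available for any larger class. We give one for all remaining classes with $a^2+b^2\le7$.

\subsection{Main Results}
By a theorem of Morin (see \cite{OG12}), there are six kinds of maximal irreducible families of pairwise incident planes in $\PP(V_6)$. The planes of each family span a Lagrangian $B\subset\bw3V_6$. The families of one kind are parametrized by a homogeneous space $\sO$. We match them with the classes $v=a\Lambda_1+b\Lambda_2$ as follows, writing $n=a^2+b^2$.

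\begin{center}
\begin{tabular}{c|c|l|l|c}
$(|a|,|b|)$ & $n$ & points of $\sO$ & planes of the family & $\dim\sO$\\ \hline
$(1,0)$ & 1 & hyperplanes & contained in the hyperplane & 5\\
$(0,1)$ & 1 & points & through the point & 5\\
$(1,1)$ & 2 & planes & meeting the plane in a line & 9\\ \hline
$(2,0),\ (0,2)$ & 4 & smooth quadrics with a ruling & in the ruling & 20\\
$(2,1)$ & 5 & Veronese surfaces & spanned by its conics & 27\\
$(1,2)$ & 5 & Veronese surfaces & tangent to the surface & 27
\end{tabular}
\end{center}

In each row we consider the reduced degeneracy locus
\[D_A(v)=\{B\in\sO\mid n\le\dim(A\cap B)\le n+1\}.\]
For general $A$ the upper bound is automatic. The locus has a canonical double cover $\tD_A(v)$, defined in Section~\ref{sec:covers}. The first three rows give the double EPW sextics and cube. Our main theorem treats the other three.

Suppose that the canonical quadric surface of $X$ (the $\sigma$-quadric of \cite{GLZ}) is smooth, and let $\sigma$ be a stability condition constructed in \cite[Theorem 4.12]{PPZ22}. We write $\cM(X,v)$ for the reduced closure of the stable locus in the moduli space of $\sigma$-semistable objects of class $v$. For very general $X$ it is the whole moduli space. Let
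\[T=\mathbf L_{\oh_X}\mathbf L_{\cU^\vee}(-\otimes\oh_X(1))[-1]\]
be the canonical involution of $\Ku(X)$.

\begin{theorem}\label{thm:main}
Let $X$ be any ordinary GM fourfold with smooth canonical quadric, and let $v=a\Lambda_1+b\Lambda_2$ with $n=a^2+b^2\in\{4,5\}$.
\begin{enumerate}
\item $\tD_A(v)$ is a nonempty smooth irreducible variety of dimension $2n+2$. It is isomorphic to a dense open subset of $\cM(X,v)$.
\item Under this isomorphism, $T$ induces the covering involution of $\tD_A(v)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis on the canonical quadric is the one under which the stability conditions are constructed. It restricts neither the Lagrangian nor the category. Every $A$ without decomposable vectors occurs (Lemma~\ref{lem:basic}). By \cite[Theorem 1.6]{KP23}, so does the Kuznetsov component of every smooth GM fourfold or sixfold.
\end{remark}

For $n=5$ we get explicit birational models of a locally complete family of hyperk\"ahler twelvefolds of $\mathrm{K3}^{[6]}$ type, of degree $10$ and divisibility $5$ \cite[Theorem 1.7]{PPZ22}. For $n=4$ we find that $\cM(X,2\Lambda_1)$ and $\cM(X,2\Lambda_2)$ are always birational, although $\widetilde Y_{A^\perp}$ and $\widetilde Y_A$ are not birational for very general $X$. Our second result describes these two singular O'Grady tenfolds completely.

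\begin{theorem}\label{thm:ten}
Let $X$ be a very general GM fourfold, and put $\tD_A=\tD_A(2\Lambda_1)$.
\begin{enumerate}
\item $\cM(X,2\Lambda_1)$ is the normalization, in the function field of $\tD_A$, of the closure in $\PP(\Sym^2V_6^\vee)$ of the set of quadrics occurring in $D_A(2\Lambda_1)$.
\item $\cM(X,2\Lambda_2)$ is obtained in the same way from the closure of the set of dual quadrics in $\PP(\Sym^2V_6)$.
\end{enumerate}
\end{theorem}

The link between the two sides is a way of writing the equation $q$ of $X$. Modulo Pl\"ucker quadrics, a general point of $\tD_A(2\Lambda_1+\Lambda_2)$ is an identity
\[q=\det(\mu\colon\cU^{\oplus2}\to\oh^{\oplus4})+\det(\gamma\colon\oh(-1)^{\oplus2}\to\oh^{\oplus2}).\]
A general point of $\tD_A(2\Lambda_1)$ writes $q$ as the determinant of a symmetric map $\cU\to\cU^\vee$ plus a quadric of rank five. The resulting matrix factorizations define vector bundles of ranks $8$ and $4$ in $\Ku(X)$. We prove their stability through a criterion in terms of Kronecker modules, which holds for all classes (Theorem~\ref{thm:criterion}).

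\subsection{Related work}
\subsubsection{Moduli spaces of dimensions four and six}
The theorem of \cite{GLZ} refines \cite[Proposition 5.17]{PPZ22}. General fourfolds are treated in \cite{FGLZ25}, together with the double EPW cube. Li Bassi \cite[Theorem 1.1]{LB} identifies every smooth double EPW sextic of an ordinary fourfold with a moduli space. For cubic fourfolds, moduli spaces of O'Grady type are studied in \cite{LPZ}, whose specialization to K3 surfaces we follow in Proposition~\ref{prop:moduli}.

\subsubsection{Sources of the methods}
The Lagrangians in the last three rows are O'Grady's $A_+$, $A_h$ and $A_k$ \cite{OG12,OG16}, where they appear as special points of the moduli space of EPW sextics. Double covers of Lagrangian degeneracy loci are developed in \cite{DK20}. We use Eisenbud's matrix factorizations \cite{Eis}, their standard tensor product, and their relation with Clifford modules \cite{BEH}. ACM bundles were studied as objects of Kuznetsov components in \cite{LMS}. Lemma~\ref{lem:orth} is modelled on Faltings' cohomological criterion for semistability on curves \cite{Fal}, and Proposition~\ref{prop:moduli}(3) on the theorem of Matsusaka--Mumford \cite{MM}.

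\subsection{Further questions}
\subsubsection{The boundary of the twelvefold}
We do not prove an analogue of Theorem~\ref{thm:ten} for $n=5$. For very general $X$, the space $\cM(X,v)$ has Picard rank one, so it is the only hyperk\"ahler compactification of $\tD_A(v)$. Can it be obtained from a compactification of the space of Veronese surfaces?

\subsubsection{Larger classes}
In every row of the table, $\dim\sO=2n+2+\binom{n+1}2$. For the next value $n=8$ this number exceeds $\dim\PGL(V_6)$, so homogeneous spaces cannot continue the pattern. Is there a substitute for them?

\subsection{Organization of the paper}
Section~\ref{sec:geometry} describes the degeneracy loci by decompositions of $q$. Section~\ref{sec:ku} collects properties of the moduli spaces. Section~\ref{sec:linear} proves the stability criterion, and Section~\ref{sec:bundles} applies it to the bundles attached to decompositions. In Section~\ref{sec:exist} we show that the degeneracy loci are never empty. The two theorems are proved in Section~\ref{sec:proofs}.

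\subsection{Notation and conventions}
\begin{itemize}
\item We work over $\CC$. GM fourfolds are smooth and ordinary. From Section~\ref{sec:ku} on, they have smooth canonical quadric.
\item A \emph{period partner} of $X$ is a fourfold with Lagrangian $A$. A \emph{period dual} is one with Lagrangian $A^\perp$. The dual EPW sextic $Y_{A^\perp}$ is the set of hyperplanes $V'\subset V_6$ with $A\cap\bw3V'\neq0$.
\item \emph{Very general} means generic over $\overline\QQ$. Very general objects are conjugate under $\operatorname{Aut}(\CC)$, so an algebraic statement about them need only be checked for one. It then holds for the geometric generic fibre of any irreducible family containing one.
\item A quadratic form $r$ on a space $W$ induces a nondegenerate form $r^{-1}$ on its image in $W^\vee$. If $r^{-1}$ is nondegenerate on a subspace $R$ of this image, with inverse $r_R\in\Sym^2R$, then $\rk(r-r_R)=\rk r-\dim R$.
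\item We put $v_4=2\Lambda_1$ and $v_5=2\Lambda_1+\Lambda_2$. We identify $\cM(X,v)$ with $\cM(X,-v)$ by the shift.
\end{itemize}

\section{Geometry of Gushel--Mukai fourfolds and Morin Lagrangians}\label{sec:geometry}

\subsection{Lagrangian data}
We recall the dictionary of \cite[Section 3]{DK18}. Fix $e_0\in V_6\setminus V_5$ and a volume form on $V_5$. Then
\[\bw3V_6=(e_0\wedge\bw2V_5)\oplus\bw3V_5=\bw2V_5\oplus\bw2V_5^\vee .\]
The Lagrangians transverse to $\bw3V_5$ are the graphs $\Gamma_h$ of quadratic forms $h$ on $\bw2V_5$. For $u\in V_5$, let $p_u(w)=u\wedge w\wedge w$ be the Pl\"ucker quadric. The stabilizer of $V_5$ in $\PGL(V_6)$ is $\mathsf P=\GL(V_5)\ltimes V_5$. Here $u\in V_5$ acts by $h\mapsto h+p_u$, and $g\in\GL(V_5)$ acts by $h\mapsto\det(g)\,h\circ\bw2g^{-1}$.

The line $A\cap\bw3V_5$ is spanned by a skew form $\omega$ of rank four on $V_5$. Let $W\subset\bw2V_5$ be its annihilator. There is a quadratic form $q$ on $W$ with
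\[A=\{(w,\xi)\mid w\in W,\ \xi|_W=q(w,-)\}.\]
The fourfold $X$ is the divisor $q=0$ in the smooth fivefold $G=\Gr(2,V_5)\cap\PP(W)$. Its canonical quadric is $X\cap\PP(\ker\omega\wedge V_5)$. We have
\begin{equation}\label{eq:ker}
A\cap\Gamma_h\cong\ker(q-h|_W).
\end{equation}
The hypersurfaces $Y_A$ and $Y_{A^\perp}$ are projectively dual integral sextics, and $\dim(A\cap(e\wedge\bw2V_6))\le3$ for all $e\in V_6$ \cite[Appendix B]{DK18}.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item A nonzero quadratic form on $W$ vanishing on $X$ has rank at least $5$. If it does not vanish on $G$, it has rank at least $6$.
\item Let $e_0\in Y_A$ be general. Then $q$ has rank $8$, its kernel is spanned by a bivector $w$ of rank four, and
\[X^\vee=\Gr(2,V_5^\vee)\cap\PP(w^\perp)\cap\{q^{-1}=0\}\]
is a period dual of $X$ with smooth canonical quadric. By symmetry, the period partner defined by a general point of $Y_{A^\perp}$ has smooth canonical quadric.
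\end{enumerate}
\end{lemma}

\begin{proof}
(1) The forms vanishing on $G$ are the $p_u|_W$. They have rank at least $5$ because $\omega$ has rank four. If a quadric cuts out the smooth divisor $X$, its vertex misses the fivefold $G\subset\PP^8$, so it has dimension at most two.

(2) The kernel of $q$ is a line by \eqref{eq:ker}, and $[w]\notin G$ as in (1). Exchanging the two summands of $\bw3V_6$ shows that $X^\vee$ has Lagrangian data $(A^\perp,e_0^\perp)$, so it is smooth. Write $w\in\bw2V_4$ with $V_4=\ker\lambda$ for some $\lambda\in V_5^\vee$. The canonical quadric of $X^\vee$ is given by $q^{-1}$ on $\lambda\wedge V_5^\vee$. It is smooth if and only if $q$ is nondegenerate on $(W\cap\bw2V_4)/w$, that is, if and only if $A\cap\bw3(V_4\oplus\CC e_0)$ is a line. The hyperplane $V_4\oplus\CC e_0$ is tangent to $Y_A$ at $e_0$. So it is a general point of $Y_{A^\perp}$, and the condition holds.
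\end{proof}

From now on $e_0$ is chosen as in (2).

\subsection{The double covers}\label{sec:covers}
The spaces of ruled smooth quadrics and of Veronese surfaces are
\[\sO_4=\SL(V_6)/(\boldsymbol\mu_3\times\SO_6),\qquad \sO_5=\SL(V_6)/(\boldsymbol\mu_2\times\SL_3).\]
Their Picard groups are $\ZZ/3$ and $\ZZ/2$, and their units are constant. The Lagrangians $B$ form a vector bundle $\cB$ with trivial determinant. Let $\cL$ be the trivial line bundle on $\sO_4$ and the nontrivial one on $\sO_5$, so that $\cL^2\cong\det\cB$.

Consider the locus where $K=A\cap B$ has dimension exactly $n$. The symplectic pairing between $A/K$ and $B/K$ is perfect, so its determinant trivializes $(\det K\otimes\cL^{-1})^2$. This defines an \'etale double cover, as in \cite[Section 4]{DK20}. We will see that this locus is dense in $D_A(v)$. We let $\tD_A(v)$ be the normalization of $D_A(v)$ in the cover.

Taking annihilators turns the conic planes of a Veronese surface into the tangent planes of the dual Veronese surface. It turns a ruling of a quadric into a ruling of the dual quadric. Hence
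\begin{equation}\label{eq:dual}
\tD_A(a\Lambda_1+b\Lambda_2)=\tD_{A^\perp}(b\Lambda_1+a\Lambda_2),
\end{equation}
and we may concentrate on $v_4$ and $v_5$. Let $\sO_n^\circ\subset\sO_n$ be the open set where the corresponding $B$ is transverse to $\bw3V_5$.

For $\beta\in\Sym^2V_5^\vee$, let $\bw2\beta$ be the induced quadratic form on $\bw2V_5$. Let $N_2,N_4$ be vector spaces of dimensions $2$ and $4$ with volume forms. A linear map $\mu\colon N_2\otimes V_5\to N_4$ is a pencil of maps $\mu_t\colon V_5\to N_4$. It defines a map $N_2\otimes\cU\to N_4\otimes\oh$, whose determinant $\det\mu$ is a section of $\oh(2)$ on $\Gr(2,V_5)$. As a Kronecker module, $\mu$ is stable if and only if it is surjective and $\rk\mu_t\ge3$ for all $t\ne0$. We call $\mu$ \emph{nondegenerate} if $\rk\mu_t=4$ for all $t\neq0$.

\begin{lemma}\label{lem:param}\leavevmode
\begin{enumerate}
\item $\sO_4^\circ$ is the space of pairs $(\pm\beta,u)$, with $\beta$ nondegenerate and $u\in V_5$. The Lagrangian is $\Gamma_h$ with $h=\bw2\beta+p_u$. For a fixed constant $\kappa\ne0$, the quadric is
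\begin{equation}\label{eq:theta}
\Theta=\beta\oplus\langle\kappa\det\beta\rangle\quad\text{on}\quad V_5\oplus\CC(e_0+u).
\end{equation}
\item $\sO_5^\circ$ is the space of pairs $(\mu,h)$, with $\mu$ nondegenerate and taken modulo $\SL(N_2)\times\SL(N_4)$, and $h|_{\Gr(2,V_5)}=\det\mu$. The Lagrangian is $\Gamma_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the section of the quadric or of the surface by $\PP(V_5)$ is singular, then $\PP(V_5)$ contains a plane of the family, so $B$ is not transverse. The points of $\sO_n$ with smooth section form one $\mathsf P$-orbit, with stabilizer $\SO_5$ for $n=4$ and $\PGL_2$ for $n=5$.

(1) The Lagrangian $B$ is an eigenspace of the Hodge star of $\Theta$. Let $\beta_0$ be the standard form and $\Theta=\beta_0\oplus\langle\kappa\rangle$. Then $B$ is the graph of a nonzero multiple of $\bw2\beta_0$. We choose $\kappa$ and the ruling so that the multiple is $1$. Let $g\in\GL(V_5)$ act by $\pm\beta\mapsto\pm\sqrt{\det g}\;\beta\circ g^{-1}$. Both formulas are then equivariant, and $\mathsf P$ is transitive on the pairs $(\pm\beta,u)$ with stabilizer $\SO_5$.

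(2) By Kronecker's classification of pencils, every nondegenerate $\mu$ is equivalent to the differentiation map
\[\langle\partial_x,\partial_y\rangle\otimes\Sym^4\langle x,y\rangle\to\Sym^3\langle x,y\rangle.\]
The kernels of the $\mu_t$ trace a rational normal quartic. It follows that the pairs $(\mu,h)$ form one $\mathsf P$-orbit with stabilizer $\PGL_2$.

It remains to match one pair with one surface, $\SL_2$-equivariantly. Take the $\SL_2$-invariant form $h$ extending $\det\mu$. At $w=x^4\wedge y^4$ the map $\mu$ has corank two, so $\det\mu$ is singular there. Hence $h(w,-)=u\wedge w\in\bw3V_5$ for some $u$. By torus invariance we can take $u=c\,x^2y^2$. The orbit of $w$ spans $\bw2V_5$ and $h\ne0$, so $c\neq0$. Thus $\Gamma_h$ is spanned by the orbit of
\[(e_0+c\,x^2y^2)\wedge x^4\wedge y^4.\]
Under a suitable equivariant isomorphism $V_6\cong\Sym^2(\Sym^2\langle x,y\rangle)$, this vector is the conic plane $\Sym^2\langle x^2,y^2\rangle$. So $\Gamma_h$ is the Lagrangian of the corresponding Veronese surface.
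\end{proof}

\subsection{Decompositions of the quadric}
Let $\Pi$ be a nondegenerate quadratic space of dimension $9-n$. For $n=4$ we realize it inside $\End(S)$, where $S$ is a four-dimensional irreducible Clifford module, so that the form is the square. For $n=5$ we take $\Pi=\Hom(S_1,S_0)$ with $\dim S_i=2$, and the form is the determinant.

For a linear map $\gamma\colon W\to\Pi$, let $r_\gamma$ be the pulled-back form. We only use maps with $\rk r_\gamma\ge8-n$. On these, $\gamma\mapsto r_\gamma$ is the geometric quotient by $\mathrm O(\Pi)$. The quotient by $\SO(\Pi)$ is a double cover of it. It is branched where the rank is $8-n$, and is given elsewhere by a square root of the discriminant of $r_\gamma$ on $W/\ker r_\gamma$.

\begin{definition}
Let $\cC_4$ be the space of pairs $(\beta,\gamma)$ with $\beta\neq0$, modulo $\SO(\Pi)$ and $(\beta,\gamma)\sim(-\beta,-\gamma)$. Let $\cC_5$ be the space of pairs $(\mu,\gamma)$ with $\mu$ stable, modulo $\SL(N_2)\times\SL(N_4)\times\SO(\Pi)$. Define $\pi\colon\cC_n\to H^0(G,\oh(2))$ by
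\[\pi(\beta,\gamma)=\bw2\beta+r_\gamma,\qquad\pi(\mu,\gamma)=\det\mu+r_\gamma.\]
Let $C_n(X)$ be the reduced fibre over $q$, and $C_n^\circ(X)$ its open subset where $\beta$ or $\mu$ is nondegenerate. Let $\iota$ be the involution induced by a reflection of $\Pi$.
\end{definition}

The spaces $\cC_4$ and $\cC_5$ are irreducible quasi-projective geometric quotients, of dimensions $15+45-10=50$ and $40+36-24=52$. Since $h^0(G,\oh(2))=40$,
\begin{equation}\label{eq:dim}
\text{every component of $C_n(X)$ has dimension at least $2n+2$.}
\end{equation}

\begin{proposition}\label{prop:chart}
We have $C_n^\circ(X)/\iota\cong D_A(v_n)\cap\sO_n^\circ$. Over the locus where $\dim(A\cap B)=n$, the quotient map is the double cover of Section~\ref{sec:covers}. The remaining points of $C^\circ_n(X)$ are the fixed points of $\iota$.
\end{proposition}

\begin{proof}
For a point of $C_n^\circ(X)$ there is a unique $h$ as in Lemma~\ref{lem:param} with $q-h|_W=r_\gamma$. The first and last claims now follow from \eqref{eq:ker}.

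Let $\delta$ be the determinant of the projection $\cB\to\bw2V_5$. In bases adapted to $\CC\omega\subset A/K$ and $W/K\subset B/K$, the pairing between $A/K$ and $B/K$ is block triangular. Its determinant is $\delta\cdot\disc(r_\gamma)$ up to a constant.

For fixed $B$ and varying $V_5$, the determinant $\delta$ is a sextic form on $V_6^\vee$, invariant under $\SO_6$ or $\SL_3$. For $n=5$ it is therefore the square of the determinantal cubic. The cubic is odd under $-1\in\SL(V_6)$, so $\delta$ is the square of a section of $\cL^{-1}$. The cover is thus given by $\sqrt{\disc r_\gamma}$.

For $n=4$ the sextic is the cube of the dual quadric, when $\det\Theta=1$. By \eqref{eq:theta}, $\delta$ is a constant multiple of $(\det\beta)^{-2}$. The cover is given by $\sqrt{\disc r_\gamma}/\det\beta$, which is invariant under $(\beta,\gamma)\mapsto(-\beta,-\gamma)$ and odd under $\iota$. In both cases we recover $C_n^\circ(X)$.
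\end{proof}

\section{Kuznetsov components and their moduli spaces}\label{sec:ku}

The category $\Ku(X)$ has Serre functor $[2]$ \cite{KP18}. The classes $\Lambda_1,\Lambda_2$ have $(\rk,c_1)$ equal to $(-2,0)$ and $(-4,2H)$. They span over $\QQ$ the classes whose Chern character comes from the Grassmannian. Their orthogonal complement consists of vanishing classes in $H^{2,2}(X)$, and it is negative definite for the Mukai pairing $-\chi$. The involution $T$ fixes $\Lambda_1,\Lambda_2$ and acts by $-1$ on their orthogonal complement in the Mukai lattice. In particular it negates the symplectic form on moduli spaces of stable objects \cite[Proposition 5.7, Remark 5.8]{BP}.

For $E\in\Ku(X)$ we write the orthogonal projection of its class as $-a(E)\Lambda_1-b(E)\Lambda_2$. Then $a(E),b(E)\in\frac12\ZZ$, and
\begin{equation}\label{eq:chi}
\chi(E,F\oplus TF)=-4\bigl(a(E)a(F)+b(E)b(F)\bigr).
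\end{equation}

We use the following results.
\begin{enumerate}
\item[(S1)] The stability conditions of \cite[Theorem 4.12]{PPZ22} are fixed by $T$ and lie in one $\widetilde{\GL}{}_2^+(\mathbb R)$-orbit \cite[Section 8]{PPZ23}. Their central charge is therefore a function of $(a,b)$. It is an isomorphism $\mathbb R^2\to\CC$ by \cite[Theorem 1.4]{PPZ22}. For very general $X$ there is no other orbit \cite[Section 4]{FGLZ24}.
\item[(S2)] For a family $\cX$ over a smooth curve, after a finite base change, they form a relative stability condition \cite[Section 5]{PPZ22}. There are proper relative good moduli spaces, with a $\QQ$-Cartier class $\ell$ that is positive on every curve in a fibre \cite[Theorems 21.24, 21.25]{BLMNPS}. At stable objects of class $v$ they are smooth of relative dimension $v^2+2$ \cite[Theorem 1.4]{Per}.
\item[(S3)] Good moduli spaces of objects in a $2$-Calabi--Yau category such as $\Ku(X)$ are \'etale locally quiver varieties \cite[Theorem 5.11]{Dav}. With their reduced structure they are thus normal with symplectic singularities \cite[Theorem 1.2]{BS}.
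\end{enumerate}
For a family as in (S2), let $\cM(\cX,v)$ be the normalization of the closure of the relative stable locus.

\begin{proposition}\label{prop:moduli}
Let $v\in\langle\Lambda_1,\Lambda_2\rangle$ with $v^2=2n$ and $n\in\{4,5\}$.
\begin{enumerate}
\item $\cM(X,v)$ is nonempty, normal and irreducible of dimension $2n+2$, and it is not uniruled. The fibres of $\cM(\cX,v)$ are the spaces $\cM(\cX_c,v)$.
\item Let $X$ be very general. Then $\cM(X,v)$ is the whole moduli space. It is projective, its class group has rank one, and it is resolved by a projective hyperk\"ahler manifold. Its only antisymplectic automorphism is the one induced by $T$.
\item Let $\cX,\cX'$ be families over the same curve, each containing a very general fourfold, and let $v'$ be a second such class. Every isomorphism between the generic fibres of $\cM(\cX,v)$ and $\cM(\cX',v')$ extends over the curve.
\end{enumerate}
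\end{proposition}

\begin{proof}
(1) A stable factor of a strictly semistable object projects to $cv$, where $c=\frac12$ if $n=5$ and $c\in\{\frac14,\frac12,\frac34\}$ if $n=4$. Its square is even and at most $c^2v^2$, so it has at most $8c$ moduli. The strictly semistable locus therefore has dimension at most $8$. By (S3), $\cM(X,v)$ is normal with canonical singularities. The top power of the symplectic form trivializes its canonical class, so no component is uniruled.

A fibre of $\cM(\cX,v)$ has pure dimension $2n+2$, so stable objects are dense in it. It is a generically reduced Cartier divisor in a normal space, hence reduced. It is finite and birational over the normal space $\cM(\cX_c,v)$, hence equal to it. As the fibres are normal, their number of components is constant.

It remains to find one nonempty irreducible fibre. Stable factors have square at least $-2$, so factors not proportional to $v$ occur on only finitely many Noether--Lefschetz divisors. On infinitely many such divisors, $\Ku(X)$ is the derived category of a K3 surface, compatibly with the distinguished components of the stability manifolds \cite[Theorem 1.9, Section 5]{PPZ22}. So we can choose such a fourfold $X_1$ on which $\sigma$ is $v$-generic. Then $\cM(X_1,v)$ is an irreducible projective variety \cite{BM}. For $n=4$ it has a symplectic resolution of OG10 type \cite{MZ}.

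(2) For $n=5$, everything except the last claim is \cite[Theorem 1.5]{PPZ22}. Let $n=4$. The strictly semistable objects are the sums of two stable objects of class $v/2$. By the local models of (S3) they are limits of stable objects, and the singularity at a general such point is transversally of type $A_1$.

A small deformation of a projective symplectic variety with a symplectic resolution is resolved by a deformation of that resolution \cite[Theorem 2.2]{Nam}. Applied to a family through $X_1$, this gives a resolution $\widetilde\cM$ of $\cM(X,v)$ of OG10 type. It is K\"ahler and Moishezon, hence projective. Its symplectic form is induced from $H^{3,1}(X)$ by a quasi-universal family. So $H^2(\widetilde\cM,\QQ)$, of rank $24$, contains the vanishing cohomology of $X$, which is irreducible of rank $22$. As there is an exceptional divisor, the rational class group of $\cM(X,v)$ is spanned by $\ell$. Hence $\ell$ is big. It is semiample by the base point free theorem on $\widetilde\cM$, and it is positive on curves, so it is ample.

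In both cases, a symplectic automorphism of $\cM(X,v)$ acts trivially on the transcendental lattice and on the Picard group of the resolution. It is then the identity, since automorphisms of manifolds of $\mathrm{K3}^{[6]}$ and OG10 type act faithfully on $H^2$ (see \cite{MW}). This proves the last claim.

(3) Call the two spaces $\cM,\cM'$, and work near a point $0$ of the curve with parameter $t$. By inversion of adjunction the pairs $(\cM,\cM_0)$ and $(\cM',\cM_0')$ are plt. The relative symplectic forms give generators $\eta,\eta'$ of their log canonical sheaves. By symmetry we may assume $\eta'=t^k\eta$ up to a unit, with $k\ge0$. Then $\eta$ has a pole along $\cM_0'$. Since $(\cM,\cM_0)$ is plt, the divisors $\cM_0'$ and $\cM_0$ define the same valuation. So the birational map is an isomorphism in codimension one.

By (2) and the irreducibility of the fibres, it identifies $\ell$ with a positive multiple of $\ell'$, up to divisors from the base. By the negativity lemma their pullbacks to the graph are proportional in the same sense. Both classes are positive on curves in fibres, so both projections from the graph are finite. They are isomorphisms by normality.
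\end{proof}

\section{Linear bundles and their stability}\label{sec:linear}

\subsection{Linear bundles}
Let $i\colon X\hookrightarrow G$ be the inclusion, and put
\[(\cE_1,\cE_2,\cE_3,\cE_4)=(\oh(-2),\ \cU(-1),\ \oh(-1),\ \cU).\]
Followed by $\oh,\cU^\vee,\oh(1),\cU^\vee(1)$, these bundles form a full exceptional collection on $G$ \cite[Section 2]{KP18}. So $E\in\Ku(X)$ if and only if $i_*E\in\langle\cE_1,\dots,\cE_4\rangle$. By Bott's theorem the collection $(\cE_j)$ is strong, with
\[\Hom(\cE_j,\cE_{j+1})=V_5^\vee,\quad\Hom(\cE_1,\cE_3)=W^\vee,\quad\Hom(\cE_2,\cE_4)=W^\vee\oplus\Sym^2V_5^\vee.\]
Here $\beta\in\Sym^2V_5^\vee$ acts at the point $y\wedge z$ by $x\mapsto\beta(x,y)z-\beta(x,z)y$. This endomorphism has square $-\bw2\beta$.

Thus for $E\in\Ku(X)$, the object $i_*E$ is represented by a minimal complex of sums of the $\cE_j$, and morphisms are homotopy classes of chain maps. Let $m_j^k(E)$ be the multiplicity space of $\cE_j$ in degree $k-1$ if $j\le2$, and in degree $k$ if $j\ge3$. Each $m_j^\bullet$ is a cohomological functor. Using the dual exceptional collection and adjunction, we can write
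\[m_j^k(E)=\Ext^{k+1}(P_j,E)\]
for an object $P_j\in\Ku(X)$ with class in $\langle\Lambda_1,\Lambda_2\rangle$. The differential gives Kronecker modules $m_2^k(E)\otimes V_5\to m_3^k(E)$, functorial in $E$.

\begin{definition}
An object $E\in\Ku(X)$ is a \emph{linear bundle} if $m_j^k(E)=0$ for all $j$ and all $k\neq0$. We then write $m_j=m_j^0(E)$, and call $m_2\otimes V_5\to m_3$ the Kronecker module of $E$. A linear bundle is \emph{$\cU$-linear} if $m_1=m_3=0$.
\end{definition}

A linear bundle has a resolution
\[0\to (m_1\otimes\cE_1)\oplus(m_2\otimes\cE_2)\xrightarrow{\ \Phi\ }(m_3\otimes\cE_3)\oplus(m_4\otimes\cE_4)\to i_*E\to0,\]
so it is locally free on $X$. There is a unique $\Psi$ with $\Phi\Psi=\Psi\Phi=q$. Conversely, every such matrix factorization defines a linear bundle. Morphisms of linear bundles are exactly the chain maps, since there are no homotopies. For $\cU$-linear bundles they are pairs of linear maps. So $\cU$-linear bundles form an abelian category of finite length.

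Since $q$ has rank $8$, its graded spinor module defines a linear bundle $\cS$ with resolution $\oh(-2)^{\oplus8}\to\oh(-1)^{\oplus8}$. It is pulled back from a spinor bundle on a smooth quadric sixfold, so $\mathrm{ch}_2(\cS)\in\QQ H^2$. From the rank and $c_1$ we get $[\cS]=-\Lambda_2$. Likewise $\cU^\vee\otimes\cS$ is $\cU$-linear of class $-4\Lambda_1$.

\begin{lemma}\label{lem:mult}
Let $E\in\Ku(X)$.
\begin{enumerate}
\item We have $m_j^k(TE)\cong m_{j\pm2}^k(E)$. On linear bundles, $T$ exchanges $\Phi$ and $\Psi$.
\item The Euler characteristic of $m_j^\bullet(E)$ is $8b(E)$ for odd $j$ and $2a(E)$ for even $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the triangle $F''\to i_*E\to F'$ with $F''\in\langle\cE_3,\cE_4\rangle$ and $F'\in\langle\cE_1,\cE_2\rangle$. Let $E_1$ be the fibre of $i^*F''\to E$. The octahedral axiom gives a triangle
\[F''(-1)\to F'(1)[-1]\to i_*E_1(1).\]
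Hence $E_1(1)\in\Ku(X)$. Since $i^*F''(1)\in\langle\oh_X,\cU^\vee\rangle$, we get $TE=E_1(1)$. For a linear bundle, the first arrow is $\Psi$.

(2) Since $i_*$ kills vanishing classes, the Euler characteristics are linear functions of $(a,b)$. Evaluate them on $\cS$ and $\cU^\vee\otimes\cS$.
\end{proof}

\subsection{Semistability of the objects $P_j$}
Fix $\sigma=(Z,\cP)$ as in (S1), normalized so that $Z=b\pm\sqrt{-1}\,a$. By a \emph{factor} of an object we mean a Harder--Narasimhan factor.

\begin{lemma}\label{lem:spinor}
The bundle $\cS$ is semistable.
\end{lemma}

\begin{proof}
The bundles $\cS$ and $T\cS$ come from the two non-isomorphic simple graded Clifford modules. So $\hom(\cS,\cS\oplus T\cS)=1$, and $\ext^1(\cS,\cS\oplus T\cS)=6$ by \eqref{eq:chi}. Every nonzero semistable $F$ satisfies
\[\ext^1(F,F\oplus TF)\ge2+4\bigl(a(F)^2+b(F)^2\bigr)\ge3.\]
By the weak Mukai lemma \cite[Lemma 4.6]{GLZ} applied to $\cS\oplus T\cS$, the sum of these numbers over the factors of $\cS$ is at most $6$. If $\cS$ is unstable, it therefore has two factors, each with $(a,b)=(0,\frac12)$. Their phases differ by a positive even integer. By Serre duality the extension splits, which is impossible as $\cS$ is simple.
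\end{proof}

We normalize further so that $\cS$ has phase $0$.

\begin{lemma}\label{lem:orth}
Let $F\neq0$ be semistable of phase $\phi$, with class in $\langle\Lambda_1,\Lambda_2\rangle$. If $\RHom(F,E)=0$, then all factors of $E$ have phases in $\phi+\frac12+\ZZ$.
\end{lemma}

\begin{proof}
Rotate $\sigma$ so that $\phi=0$. Then $-\chi(F,-)$ is a positive multiple of $\Re Z$. For $m\in\ZZ$ we have
\[\Ext^k(F,E_{>m+1/2})\cong\Ext^{k-1}(F,E_{\le m+1/2}).\]
The right side vanishes for $k<1-m$. The left side vanishes for $k>1-m$, by Serre duality. So $x_m=(-1)^m\Re Z(E_{>m+1/2})$ is nonnegative. On the other hand,
\[x_m+x_{m-1}=-(-1)^m\Re Z(E_{(m-1/2,\,m+1/2]}).\]
This is negative if $E$ has a factor with phase in $(m-\frac12,m+\frac12)$.
\end{proof}

\begin{lemma}\label{lem:ss}
Suppose that all factors of $E$ and $F$ have phases in $\phi+\ZZ$. If $E$ has a factor of phase $\phi+k$ and $F$ has one of phase $\phi+l$, then $\Ext^{1+k-l}(E,F\oplus TF)$ contains a nonzero element which induces zero on all factors.
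\end{lemma}

\begin{proof}
Consider the spectral sequence computing $\Ext^\bullet(E,F\oplus TF)$ from the groups $\Ext^p$ between cohomology objects. These objects lie in $\cP(\phi)$, so only the columns $p=0,1,2$ occur and the column $p=1$ survives. For nonzero $E',F'\in\cP(\phi)$, formula \eqref{eq:chi} gives $\chi(E',F'\oplus TF')<0$. Hence $\Ext^1(E',F'\oplus TF')\neq0$.
\end{proof}

\begin{lemma}\label{lem:R}
There is a nonzero $\cU$-linear bundle $\cR$ with $\Hom(\cS,\cR)=0$.
\end{lemma}

\begin{proof}
Choose $u\in V_5\setminus\ker\omega$ and $\lambda\in V_5^\vee$ with $\lambda(u)\ne0$, and put $\beta=\lambda^2$. Let $(\Delta',\gamma')$ be a nonzero Clifford module for the form $q+p_u$ on $W$. Since $\bw2\beta=0$, the maps $\Phi=\gamma'+\beta$ and $\Psi=\gamma'-\beta$ on $\Delta'\otimes\cU$ define a $\cU$-linear bundle $\cR$.

Let $(\Delta,\gamma)$ be the graded Clifford module defining $\cS$, with grading operator $\epsilon$. On $L=\Hom(\Delta,\Delta')$ the rule $\Gamma f=(\gamma'f-f\gamma)\epsilon$ satisfies $\Gamma^2=p_u$. A morphism $\cS\to\cR$ is an element $f\in H^0(\cU^\vee)\otimes L=\Hom(V_5,L)$ with $\Gamma f=\beta f$. Explicitly,
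\begin{equation}\label{eq:f}
\Gamma(y\wedge z)f(y)=\pm\lambda(y)\bigl(\lambda(y)f(z)-\lambda(z)f(y)\bigr)\quad\text{whenever }\omega(y,z)=0.
\end{equation}

We show that \eqref{eq:f} forces $f=0$ for every Clifford module $L$ of $p_u|_W$. By d\'evissage we may assume that $L$ is simple. Put $\bar V=V_5/u$. Then $L=\bar V\oplus\bar V^\vee$ with $\bar V^\vee=\bw3\bar V$. The operator $\Gamma(y\wedge z)$ acts on the first summand by wedging with $\bar y\wedge\bar z$, and on the second by contraction.

For general $y\in\ker\lambda$ we have $\omega(y,u)\neq0$, so the $\omega$-orthogonal $y^\perp$ maps onto $\bar V$. By \eqref{eq:f}, $f(y)$ is killed by all $\bar y\wedge\bar z$, and so lies in $\CC\bar y$. By linearity,
\[f(y)=c\bar y+\lambda(y)(x+\eta)\quad\text{for all }y\in V_5,\]
with constants $c\in\CC$, $x\in\bar V$ and $\eta\in\bar V^\vee$. Now take a general $z\in\ker\lambda$, and any $y\in z^\perp$ with $\lambda(y)=1$. Equation \eqref{eq:f} gives
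\[\bar y\wedge\bar z\wedge x=0,\qquad\eta(z)\bar y-\eta(y)\bar z=\pm c\bar z.\]
The vectors $\bar y$ span $\bar V$, so $x\in\CC\bar z$ and $\eta(z)=0$. As $\ker\lambda\cong\bar V$, we get $x=0$ and $\eta=0$, and then $c=0$.
\end{proof}

\begin{proposition}\label{prop:P}
We have $Z=b+\sqrt{-1}\,a$. The object $P_j$ is semistable of phase $\phi_j$, where $\phi_j=0$ for odd $j$ and $\phi_j=\frac12$ for even $j$. Every nonzero $\cU$-linear bundle is semistable of phase $\frac12$.
\end{proposition}

\begin{proof}
Passing to a subobject, we may assume that the bundle $\cR$ of Lemma~\ref{lem:R} is simple in the category of $\cU$-linear bundles. There are no nonzero chain maps from $\cR$ to $\cS$, so $\Ext^2(\cS,\cR)=0$. Since $\chi(\cS,\cR)=0$, we get $\RHom(\cS,\cR)=0$. By Lemma~\ref{lem:orth}, the factors of $\cR$ have phases in $\frac12+\ZZ$. If there were two, Lemma~\ref{lem:ss} would give either a negative Ext between sheaves, or a nonzero non-invertible map from $\cR$ to $\cR$ or $T\cR$. The latter contradicts Schur's lemma. So $\cR$ is semistable, of some phase $\rho\in\frac12+\ZZ$.

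Let $j$ be even. Then $\RHom(P_j,\cS)=0$, so by Serre duality and Lemma~\ref{lem:orth} the factors of $P_j$ have phases in $\rho+\ZZ$. The group $\Ext^k(P_j,\cR\oplus T\cR)$ is nonzero exactly for $k=1$. By Lemma~\ref{lem:ss}, $P_j$ is semistable of phase $\rho$.

For odd $j$, exchange the roles of $\cS$ and $\cR\oplus T\cR$ to see that $P_j$ is semistable of phase $0$. The same argument with the test objects $P_1$ and $P_2$ shows that every nonzero $\cU$-linear bundle is semistable of phase $\rho$.

Finally, $\Hom(\cS,\cU^\vee\otimes\cS)\ne0$ and $\chi(\cS,\cU^\vee\otimes\cS)=0$. So $\Ext^1(\cS,\cU^\vee\otimes\cS)\neq0$, and dually $\Hom(\cU^\vee\otimes\cS,\cS[1])\neq0$. Hence $0\le\rho\le1$, so $\rho=\frac12$. This also fixes the sign in $Z$.
\end{proof}

\subsection{A stability criterion}

\begin{theorem}\label{thm:criterion}
Let $E\ne0$ be a linear bundle. Assume either that $E$ is $\cU$-linear, or that $a(E),b(E)>0$ and the Kronecker modules of $E$ and $TE$ are semistable. Then $E$ is semistable of phase $\phi\in(0,\frac12]$. Every subobject $E'$ of $E$ in $\cP(\phi)$ is a linear bundle, and the maps $m_j(E')\to m_j(E)$ are injective.
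\end{theorem}

\begin{proof}
Call $\phi_j-k$ the \emph{position} of $m_j^k$. By Proposition~\ref{prop:P} and Serre duality,
\begin{equation}\label{eq:pos}
m_j^k(F)\ne0\quad\Longrightarrow\quad\phi^-(F)-1\le\phi_j-k\le\phi^+(F)+1.
\end{equation}
By Lemma~\ref{lem:mult},
\[Z(F)=\sum_k(-1)^k\Bigl(\tfrac18\dim m_3^k(F)+\tfrac{\sqrt{-1}}2\dim m_2^k(F)\Bigr).\]
Each space in this sum contributes a complex number whose phase is its position.

Suppose first that $a(E),b(E)>0$, and let $\phi\in(0,\frac12)$ be the phase of $Z(E)$. Consider a triangle $E'\to E\to E''$ with $E'$ semistable of phase $\phi'$. For $j=2,3$, split the contribution of $m_j^k(E')$ to $Z(E')$ into those of the kernel and the image of $m_j^k(E')\to m_j^k(E)$.
\begin{itemize}
\item The kernel is a quotient of $m_j^{k-1}(E'')$. By \eqref{eq:pos}, if it is nonzero, its position lies in $[\phi'-1,\phi^+(E'')]$.
\item The images form a submodule of the semistable Kronecker module of $E$. If it is nonzero, its total contribution has phase in $[\phi'-1,\phi]$.
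\end{itemize}

Let $E'$ be the first factor of $E$. If $\phi'>\phi$, all contributions have phases in $[\phi'-1,\phi')$, so their sum cannot have phase $\phi'$. Hence $\phi^+(E)\le\phi$. The same argument for the last factor, with cokernels and quotient modules, gives $\phi^-(E)\ge\phi$. So $E$ is semistable.

Now let $E'$ be a subobject of $E$ in $\cP(\phi)$. Since $\phi\notin\frac12\ZZ$, nonzero kernels have positions in $(\phi-1,\phi)$. As $Z(E')$ has phase $\phi$, the kernels vanish. So $m_2^\bullet$ and $m_3^\bullet$ are concentrated in degree $0$ on both $E'$ and $E''$. The same holds for $TE'$ and $TE''$. By Lemma~\ref{lem:mult}, $E'$ and $E''$ are linear bundles, and injectivity follows from the long exact sequences.

Suppose now that $E$ is $\cU$-linear. It is semistable by Proposition~\ref{prop:P}. Let $0\to E'\to E\to E''\to0$ be exact in $\cP(\frac12)$, and let $j$ be odd. Then $m_j^k(E')\cong m_j^{k-1}(E'')$, which by \eqref{eq:pos} vanishes unless $k=0$. It also vanishes for $k=0$, because $b(E')=0$. So the minimal complexes of $E'$ and $E''$ involve only $\cE_2$ and $\cE_4$, and are sums of two-term complexes. The cohomology sheaves of $E'$ and $E''$ are therefore $\cU$-linear bundles, semistable of phase $\frac12$. It follows that $E'$ and $E''$ are sheaves, hence $\cU$-linear bundles, and we conclude as before.
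\end{proof}

\section{Vector bundles from decompositions of the quadric}\label{sec:bundles}

To $(\beta,\gamma)\in C_4(X)$ we attach the $\cU$-linear bundle with $m_2=m_4=S$ and
\[\Phi=\gamma+\beta,\qquad\Psi=\gamma-\beta.\]
To $(\mu,\gamma)\in C_5(X)$ we attach the linear bundle with
\[m_1=N_4\otimes S_1,\quad m_2=N_2\otimes S_0,\quad m_3=N_4\otimes S_0,\quad m_4=N_2\otimes S_1,\]
\[\Phi=\begin{pmatrix}\gamma&\mu\\-\mu^*&\gamma^*\end{pmatrix},\qquad
\Psi=\begin{pmatrix}\gamma^*&-\mu\\ \mu^*&\gamma\end{pmatrix}.\]
Here the star denotes the adjugate, and identity factors are omitted. In both cases $\Phi\Psi=\Psi\Phi=q$. The bundles have $(a,b)=(2,0)$ and $(2,1)$, and ranks $4$ and $8$.

The isometries $\gamma\mapsto-\gamma$ for $n=4$ and $\gamma\mapsto\gamma^*$ for $n=5$ have determinant $-1$. So by Lemma~\ref{lem:mult}, the construction intertwines $\iota$ and $T$.

\begin{lemma}\label{lem:x}
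Let $(\mu,\gamma)\in C_5(X)$ and $x\in W^\vee$. If $x\cdot\mathrm{id}_{N_4}=\mu\circ g$ on $G$ for some $g\colon N_4\otimes\oh(-1)\to N_2\otimes\cU$, then $x=0$.
\end{lemma}

\begin{proof}
Otherwise $\det\mu$ divides $x^4$. Hyperplane sections of $G$ are integral, so $\det\mu=cx^2$. Then $r_\gamma+cx^2$ has rank at most $5$ and cuts out $X$, contradicting Lemma~\ref{lem:basic}(1).
\end{proof}

\begin{theorem}\label{thm:open}
The construction defines an open embedding $C_n(X)\hookrightarrow\cM(X,v_n)$ into the stable locus, which intertwines $\iota$ and $T$.
\end{theorem}

\begin{proof}
\emph{Stability.} Let $E$ be one of our bundles. For $n=5$, the Kronecker modules of $E$ and $TE$ are isomorphic to $\mu^{\oplus2}$. So Theorem~\ref{thm:criterion} applies in both cases. Suppose that $E'$ is a nonzero proper subobject of the same phase, with multiplicity spaces $m_j'\subset m_j$.

Let $n=4$. The $\Sym^2V_5^\vee$-component of $\Phi$ shows that $m_2'=m_4'$, and the $W^\vee$-component shows that this subspace of $S$ is invariant under $\gamma(W)$. But $\gamma(W)$ generates $\End(S)$, since $\rk r_\gamma\ge4$. This is a contradiction.

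Let $n=5$. The Kronecker modules of $E'$ and $TE'$ are proper submodules of $\mu^{\oplus2}$ of the same slope. So $m_3'=N_4\otimes S_0'$ and $m_1'=N_4\otimes S_1'$ for lines $S_i'\subset S_i$. Let $x\in W^\vee$ be the entry of $\gamma$ from $S_1'$ to $S_0/S_0'$. The summand $m_1'\otimes\cE_1$ of the resolution of $E'$ maps to the resolution of $E$ by the inclusion together with some map to $m_2\otimes\cE_2$. Its image under $\Phi$ vanishes in $(m_3/m_3')\otimes\cE_3$. This is an equation $x\cdot\mathrm{id}+\mu\circ g=0$, so $x=0$ by Lemma~\ref{lem:x}. Then $\gamma$ is triangular and $\rk r_\gamma\le2$, a contradiction.

\emph{Injectivity.} Let $n=4$, and let $(f_1,f_0)$ be an isomorphism between the resolutions for $(\beta,\gamma)$ and $(\beta',\gamma')$. Then $\beta\otimes f_0=\beta'\otimes f_1$ and $f_0\gamma=\gamma'f_1$. So $\beta'=t\beta$ and $\gamma'=tf_1\gamma f_1^{-1}$ for a scalar $t$. Hence $q=t^2q$ on $G$, and we may assume $t=1$. Then $r_\gamma=r_{\gamma'}$. If this form has rank four, $\gamma$ and $\gamma'$ are $\SO(\Pi)$-equivalent. If it has rank five, the same holds, because the product of an orthonormal basis of $\Pi$ is a scalar whose sign detects the orientation.

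Let $n=5$, and take an isomorphism between the bundles of $(\mu,\gamma)$ and $(\mu',\gamma')$. The stable modules $\mu$ and $\mu'$ are isomorphic, so we may assume $\mu'=t\mu$. The isomorphism then acts on $m_3$ and $m_1$ through elements $f_0\in\GL(S_0)$ and $f_1\in\GL(S_1)$. Comparing the components $\cE_1\to\cE_3$, we see that $\mathrm{id}_{N_4}\otimes(f_0\gamma-\gamma'f_1)$ factors through $\mu$. So $f_0\gamma=\gamma'f_1$ by Lemma~\ref{lem:x}. With $c=\det f_0/\det f_1$ we get
\[\det\mu+r_\gamma=q=t^4\det\mu+c\,r_\gamma\quad\text{on }G.\]
By Lemma~\ref{lem:basic}(1), $r_\gamma$ does not vanish on $X$. So $\det\mu$ and $r_\gamma$ are linearly independent, and $t^4=c=1$. The two pairs therefore define the same point of $C_5(X)$.

\emph{Openness.} We now have an injective morphism from $C_n(X)$ to the moduli space of stable objects. At $E$ the target is smooth of dimension $[E]^2+2$. This is at most $2n+2$, with equality only if $[E]=-v_n$, because the complement of $\langle\Lambda_1,\Lambda_2\rangle$ is negative definite. By \eqref{eq:dim}, equality holds and $C_n(X)$ has pure dimension $2n+2$. An injective morphism from a reduced variety to a smooth space of the same pure dimension is an open embedding, by Zariski's main theorem.
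\end{proof}

\section{Existence of nondegenerate decompositions}\label{sec:exist}

The spaces $\sO_n$ are affine, so a dimension count does not show that $D_A(v)$ is nonempty for a given $A$. We first find a degenerate decomposition, and then show that not all decompositions are degenerate.

\begin{lemma}\label{lem:nonempty}
The variety $C_n(X)$ is nonempty.
\end{lemma}

\begin{proof}
We use the notation of the proof of Lemma~\ref{lem:basic}(2).

Let $n=5$. The form $q^{-1}$ is nondegenerate on $R=\lambda\wedge V_5^\vee$, so $q-q_R$ has rank four. Write $q_R=\det(\lambda\wedge\nu_{kl})$ for a $2\times2$ matrix $\nu$ whose entries form a basis of $V_5^\vee/\lambda$. Define
\[\mu\colon N_2\otimes V_5\to N_2\oplus\CC^2,\qquad t\otimes y\mapsto(\lambda(y)t,\ \nu(y)t).\]
This map is surjective and every $\mu_t$ has rank three, so it is stable. For a suitable volume form, $\det\mu=q_R$. This gives a point of $C_5(X)$.

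Let $n=4$. Take $V'\subset V_5^\vee$ of dimension three, containing $\lambda$ and with $R=\bw2V'\subset w^\perp$. The conics $X^\vee\cap\PP(R)$ are the fibres of a conic bundle on the blow-up of $X^\vee$ along its canonical quadric \cite[Lemma 2.1]{PPZ22}. This blow-up is smooth, so for general $V'$ the form $q^{-1}$ is nondegenerate on $R$. Then $q-q_R$ has rank five, and $q_R=\bw2\beta$ for some $\beta\in\Sym^2V'$ of rank three.
\end{proof}

Let $\partial\cC_n\subset\cC_n$ be the locus where $\beta$ or $\mu$ is degenerate.

\begin{lemma}\label{lem:curves}
The locus $\partial\cC_n$ is irreducible. Through its general point passes a rational curve contained in a fibre of $\pi$.
\end{lemma}

\begin{proof}
Let $n=5$. A degenerate $\mu$ is given in suitable bases by $\mu_1=(\alpha,0)$ and $\mu_2=(\nu,\lambda)$, where $\alpha,\nu\colon V_5\to\CC^3$ and $\lambda\in V_5^\vee$ are arbitrary. This proves irreducibility. We have
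\[\det\mu=\sum_{k=1}^3x_k\cdot(\lambda\wedge\nu_k),\]
where the $x_k$ are the components of $\bw2\alpha$ up to sign.

At a general point, $R_1=\langle x_1,x_2,x_3\rangle$ and $R_2=\lambda\wedge V_5^\vee$ are independent subspaces of $W^\vee$. Their annihilators $W_1,W_2$ span $W$ and meet in dimension two. The forms vanishing on both are those in $R_1\cdot R_2$, and $\nu\mapsto\det\mu$ is a linear surjection onto this space.

The subspace $\gamma(W_1\cap W_2)\subset\Pi$ is nondegenerate of dimension two. For $g$ in the group $\SO_2$ fixing it pointwise, let $\gamma_g$ equal $\gamma$ on $W_1$ and $g\gamma$ on $W_2$. Then $r_{\gamma_g}-r_\gamma\in R_1\cdot R_2$, so we can adjust $\nu$ linearly to keep $\det\mu+r_{\gamma_g}$ constant. The curve is nonconstant because $\gamma$ is surjective on both $W_1$ and $W_2$.

Let $n=4$. Irreducibility is clear. At a general point $\beta$ has rank four, and its kernel is spanned by some $u\notin\ker\omega$. Decompose $\bw2(V_5/u)$ into self-dual and anti-self-dual parts. After scaling $u$, both forms $r_\pm=\bw2\beta\pm p_u$ have rank three. Put
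\[p=r_+-r_-=2p_u,\qquad q'=r_++r_\gamma.\]
Then $q'|_G=\pi(\beta,\gamma)$. The images $J,I\subset W^\vee$ of $p$ and $q'$ have dimensions $6$ and $8$. The image $R$ of $r_+$ lies in $I\cap J$, and $p_R=r_+=q'_R$. So $R$ is a three-dimensional isotropic subspace for $q'^{-1}-p^{-1}$ on $I\cap J$. Since $\dim(I\cap J)\ge5$, it moves in a nonconstant rational family $R_t$ of isotropic subspaces. For general $t$ we have $p_{R_t}=q'_{R_t}$, and $q'-p_{R_t}$ has rank five.

The group $\SL(V_5/u)$ acts transitively on oriented nondegenerate three-dimensional subspaces of $J$, and the stabilizer of $R$ is $\SO(\beta)$. So an orientation of $R_t$ determines a form $\beta_t$ with $\bw2\beta_t+p_u=p_{R_t}$. It also orients the orthogonal complement of $R_t$ in $I$. This determines $\gamma_t$ modulo $\SO(\Pi)$, with $r_{\gamma_t}=q'-p_{R_t}$. Reversing the orientation replaces $(\beta_t,\gamma_t)$ by $(-\beta_t,-\gamma_t)$, which is the same point of $\cC_4$. We thus obtain a rational curve in the fibre over $q'|_G$.
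\end{proof}

\begin{proposition}\label{prop:dense}
The variety $C_n^\circ(X)$ is a dense open subset of $\cM(X,v_n)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:open}, Lemma~\ref{lem:nonempty} and Proposition~\ref{prop:moduli}(1), $C_n(X)$ is dense and open in $\cM(X,v_n)$, and it is not uniruled.

Compactify $\cC_n$ to a variety projective over $H^0(G,\oh(2))$. By Lemma~\ref{lem:curves}, rational curves of bounded degree contained in fibres pass through a dense set of points of $\partial\cC_n$. Their limits are unions of rational curves. So every point of $\partial\cC_n$ lies on a rational curve in a fibre. If $C_n(X)$ were contained in $\partial\cC_n$, it would be uniruled.
\end{proof}

\section{Bridgeland moduli spaces and the double covers}\label{sec:proofs}

\subsection{The birational maps}
Since $T$ is antisymplectic, the fixed locus of $\iota$ is nowhere dense in the smooth irreducible variety $C_n^\circ(X)$. By Proposition~\ref{prop:chart}, $C_n^\circ(X)$ is therefore the part of $\tD_A(v_n)$ lying over $\sO_n^\circ$.

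This applies to every period partner $X'$ with smooth canonical quadric. A given $B\in\sO_n$ is transverse to $\bw3V_5'$ for all $V_5'$ outside a quadric or a cubic, while $Y_{A^\perp}$ is an integral sextic. By Lemma~\ref{lem:basic}(2), any two points of $\tD_A(v_n)$ lie in a common chart $C_n^\circ(X')$.

So $\tD_A(v_n)$ is nonempty, smooth and irreducible of dimension $2n+2$, and the locus where $\dim(A\cap B)=n$ is dense. For each $X'$ we have a birational map
\[j_{X'}\colon\tD_A(v_n)\dashrightarrow\cM(X',v_n),\]
which is an open embedding on $C_n^\circ(X')$.

\subsection{The moduli space $\cM(X,2\Lambda_1)$}
Let $\widehat D_A$ be the normal projective variety described in Theorem~\ref{thm:ten}(1). It is finite over its image in $\PP(\Sym^2V_6^\vee)$.

\begin{proposition}\label{prop:ten}
For very general $X$, the map $j_X$ extends to an isomorphism $\widehat D_A\cong\cM(X,2\Lambda_1)$.
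\end{proposition}

\begin{proof}
Fix a very general $A$. For very general $V_5'\in Y_{A^\perp}$, we regard $\cM(X',2\Lambda_1)$ as a model of the function field of $\tD_A$ via $j_{X'}$. The hyperk\"ahler resolutions of these models are isomorphic in codimension one. So each model is the Proj of the section ring of a line bundle on a fixed resolution, and there are only countably many. Hence one model $\cM$ occurs for a Zariski dense set $\Sigma$ of very general hyperplanes. It suffices to prove that $\cM=\widehat D_A$.

The variety $\cM$ contains $C_4(X')$ for each $V_5'\in\Sigma$. By \eqref{eq:theta}, the rational map $\theta\colon\cM\dashrightarrow\PP(\Sym^2V_6^\vee)$ is regular on all these open sets.

\smallskip
\textbf{Claim.} The map $\widehat D_A\dashrightarrow\cM$ contracts no divisor.
\smallskip

Take an arc whose generic point lies in $\tD_A$ and whose closed point is a general point of a given prime divisor of $\widehat D_A$. We show that the arc has a limit in some $C_4(X')$. Then $\theta$ is defined at the image of the closed point. This proves the claim, since the divisor has nine-dimensional image in $\PP(\Sym^2V_6^\vee)$.

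After a base change, the quadrics along the arc are
\[\Theta_t=\sum t^{2d_k}x_k^2,\qquad0=d_1\le\dots\le d_6,\]
in a basis $e_1,\dots,e_6$ of $V_6[[t]]$. Quadrics of rank one form a fivefold, so $d_2=0$. For a triple $I$ put $d_I=\sum_{k\in I}d_k$. The Lagrangian $B_t$ is spanned by the vectors
\[t^{-d_I}e_I\pm\sqrt{-1}\,t^{-d_{I^c}}e_{I^c}.\]
Its limit $B_0$ contains $e_I$ whenever $d_I>d_{I^c}$, and $\dim(A\cap B_0)\ge4$. Recall that for fixed $B$, the condition $\dim(A\cap B)\ge k$ on $A$ has codimension $\binom{k+1}2$. We exclude three cases.

\begin{itemize}
\item Suppose $d_6>d_3+d_4+d_5$. Then $B_0=e_6\wedge\bw2V_6$, which meets $A$ in dimension at most three.
\item Suppose $d_6<d_3+d_4+d_5$ and $d_3=0$. Then $B_0=\bw2\langle e_4,e_5,e_6\rangle\wedge V_6$. These Lagrangians form a nine-dimensional family, so none meets the general $A$ in dimension four.
\item Suppose $d_6<d_3+d_4+d_5$ and $d_3>0$. Put $V_4=\langle e_3,\dots,e_6\rangle$ and $e_\pm=e_1\pm\sqrt{-1}\,e_2$. Then $\Theta_0$ is the union of the hyperplanes $V_\pm=V_4\oplus\CC e_\pm$. The limit $B_0$ contains $\bw3V_4$. Like $B_t$, it meets $e_\pm\wedge\bw2V_4$ in dimension at least three. So $\dim(B_0\cap\bw3V_\pm)\ge7$, and therefore $A\cap\bw3V_\pm\ne0$. Thus $\Theta_0$ is a pair of points of $Y_{A^\perp}$, and such quadrics form a family of dimension only eight.
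\end{itemize}

Hence $d_6=d_3+d_4+d_5$, and $\det\Theta_t$ has order $4d_6$. Choose $V_5'=\ker\lambda\in\Sigma$ such that $\Theta_t^{-1}(\lambda)$ has order exactly $-2d_6$ and $\Theta_0|_{V_5'}\ne0$. Let $e(t)$ be the vector orthogonal to $V_5'$ with $\lambda(e(t))=1$. It has a limit, and $\Theta_t(e(t))=1/\Theta_t^{-1}(\lambda)$ has order $2d_6$. So $\det(\Theta_t|_{V_5'})$ also has order $2d_6$. By \eqref{eq:theta}, we have $\beta_t=s\,\Theta_t|_{V_5'}$, where
\[s^4\,\kappa\det(\Theta_t|_{V_5'})=\Theta_t(e(t)).\]
Thus $s$ is a unit, and $(\beta_t,u_t)$ has a limit with $\beta_0\ne0$.

The Lagrangian $B_0$ lies in the twenty-dimensional closure of $\sO_4$, and $\binom72=21$. So $\dim(A\cap B_0)\le5$, and the limit of $r_{\gamma_t}$ has rank at least four. Since the quotient by $\iota$ is finite, the arc has a limit in $C_4(X')$. This proves the claim.

\smallskip
By the claim, an open subset of $\widehat D_A$ with complement of codimension at least two embeds in $\cM$. It has only constant regular functions. Every prime divisor on $\cM$ is ample by Proposition~\ref{prop:moduli}(2), so has affine complement, and must meet this open subset. Thus $\widehat D_A$ and $\cM$ are isomorphic in codimension one. An effective ample divisor on $\widehat D_A$ corresponds to an ample divisor on $\cM$, and taking Proj of the section rings gives $\widehat D_A\cong\cM$.
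\end{proof}

\subsection{The other classes}

\begin{lemma}\label{lem:sym}
Let $v=a\Lambda_1+b\Lambda_2$ with $n\in\{4,5\}$. Put $X'=X$ if $|a|>|b|$, and let $X'$ be a period dual of $X$ otherwise. Then there is an isomorphism $\cM(X,v)\cong\cM(X',v_n)$ commuting with $T$.
\end{lemma}

\begin{proof}
Suppose first that the pair $(X,X')$ is very general. The contravariant equivalence $\mathbf L_{\oh_X}\circ R\mathcal Hom(-,\oh_X)$ of $\Ku(X)$ fixes $\Lambda_1$ and negates $\Lambda_2$ \cite[Section 3]{GLZ}. For a period dual there is a Fourier--Mukai equivalence of Kuznetsov components \cite[Theorem 1.6]{KP23}. It exchanges $\Lambda_1$ and $\Lambda_2$ up to sign \cite[proof of Theorem 8.3]{GLZ}. By the uniqueness in (S1), these functors induce an isomorphism $\cM(X,v)\cong\cM(X',v_n)$. It commutes with $T$ by Proposition~\ref{prop:moduli}(2).

The pairs $(X,X')$ have an irreducible parameter space. So an arbitrary pair lies in a family over a curve which contains a very general pair. After a finite base change, the generic fibres of the two relative moduli spaces are equivariantly isomorphic. Now apply Proposition~\ref{prop:moduli}(3).
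\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
Part (1) is Proposition~\ref{prop:ten}. Part (2) follows by applying it to a very general period dual, using Lemma~\ref{lem:sym} and \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}(2), Lemma~\ref{lem:sym} and \eqref{eq:dual}, we may assume $v=v_n$. Let $X'$ be a period partner of $X$. We claim that
\[j_X\circ j_{X'}^{-1}\colon\cM(X',v_n)\dashrightarrow\cM(X,v_n)\]
is an isomorphism.

Suppose that the pair is very general. For $n=4$ the claim follows from Proposition~\ref{prop:ten}. For $n=5$ it holds because a birational map between projective hyperk\"ahler manifolds of Picard rank one is an isomorphism.

Put an arbitrary pair in a family over a curve containing a very general pair. The constructions of Proposition~\ref{prop:chart} and Theorem~\ref{thm:open} work in families after a finite base change. So the intersection of the two relative charts maps to both relative moduli spaces. By the count in \eqref{eq:dim}, its components have dimension at least $2n+3$, so they all dominate the curve. By Proposition~\ref{prop:moduli}(3), the isomorphism between the generic fibres extends over the curve. The extension is compatible with the relative charts, so it equals $j_X\circ j_{X'}^{-1}$ on the given fibre. This proves the claim.

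It follows that $j_X$ is an open embedding on every chart $C_n^\circ(X')$. Any two points of $\tD_A(v_n)$ lie in a common chart, so $j_X$ is an open embedding of $\tD_A(v_n)$. Its image is dense by Proposition~\ref{prop:moduli}(1). By Theorem~\ref{thm:open} it intertwines the covering involution and $T$ on $C_n^\circ(X)$, hence everywhere.
\end{proof}

\end{document}
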